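\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title[A Hardy--Ramanujan type formula for Huffman codes]
{A Hardy--Ramanujan type formula for the number of compact Huffman codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_t(n)$ count the nonequivalent compact Huffman codes with $1+n(t-1)$ words over $t$ letters. Elsholtz, Heuberger and Prodinger approximated $g_t(n)$ by two main terms, with an exponentially large error. For every $t\ge2$ we give an expansion with $O(n\log n)$ terms and error $O(n^{\alpha+\eps})$, where $\alpha=\log2/(2\log t)\le1/2$. For all sufficiently large $t$ the error tends to zero, so that the expansion determines $g_t(n)$ exactly for large $n$. No fixed number of terms gives a subexponential error.
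\end{abstract}
\maketitle

\section{Introduction}

\subsection{Codes, trees and unit fractions}
Fix an integer $t\ge2$. A prefix-free code over $t$ letters is \emph{compact} if its word lengths $l_1,\dots,l_r$ satisfy Kraft's inequality with equality. Two codes are \emph{equivalent} if they have the same multiset of word lengths. The words of a compact code are the leaves of a rooted tree in which every inner vertex has $t$ children. If there are $n$ inner vertices, then $r=1+n(t-1)$.

\begin{definition}
For $n\ge0$ and $r=1+n(t-1)$, let $g_t(n)$ be the number of integer solutions of
\[
\frac1{t^{l_1}}+\dots+\frac1{t^{l_r}}=1,\qquad 0\le l_1\le\dots\le l_r.
\]
\end{definition}

For example, $g_3(3)=2$. The two solutions are $2\cdot\frac13+2\cdot\frac19+3\cdot\frac1{27}$ and $\frac13+6\cdot\frac19$. Further equivalent definitions are collected in \cite{EHP}.

\subsection{The growth of $g_t(n)$}
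The leading exponential term was obtained, in varying generality, by Boyd \cite{Boyd}, by Koml\'os, Moser and Nemetz \cite{KMN}, by Flajolet and Prodinger \cite{FP}, and by Tangora \cite{Tangora}. Elsholtz, Heuberger and Prodinger \cite[Theorem~7]{EHP} proved
\begin{equation}\label{eq:EHP}
g_t(n)=R\rho^{n+1}+R_2\rho_2^{n+1}+O(r_3^n),\qquad \rho>\rho_2>r_3>1,
\end{equation}
with explicit constants. One may take $r_3=1.123$ for $t=2$. For large $t$, both $\rho_2$ and $r_3$ are $1+(\log2)/t+O(t^{-2})$. Later work treats parameters of a random code \cite{HKW} and the fast computation of $g_t(n)$ \cite{EHK}. To our knowledge, \eqref{eq:EHP} has remained the most precise asymptotic formula.

The generating function is meromorphic in the unit disc. Adding any fixed number of further terms to \eqref{eq:EHP} is therefore possible in principle, but we shall see that the error stays exponentially large. We let the number of terms grow with $n$, as Hardy and Ramanujan did for the partition function \cite{HR1}. They also expanded coefficients of meromorphic modular forms over the poles \cite{HR2}. No modular transformation is available here, and the main task is to control the generating function close to the unit circle, where its poles accumulate.

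\section{Results}

Write $[k]=1+t+\dots+t^{k-1}$, with $[0]=0$, and $F(q)=\sum_{n\ge0}g_t(n)q^n$. For a finite set $\calP_K$ of poles of $F$, put
\[
\Sigma_K(n)=-\sum_{q_*\in\calP_K}\Res_{q=q_*}\frac{F(q)}{q^{n+1}}.
\]
A simple pole $1/\rho$ with residue $-R$ contributes $R\rho^{n+1}$, as in \eqref{eq:EHP}. Multiple poles, if there are any, contribute with a polynomial in $n$ in place of $R$.

\begin{theorem}\label{thm:all}
Let $t\ge2$. For every large $K$ there is a set $\calP_K$ of $O(K[K])$ poles of $F$, containing all poles with $|q|\le e^{-100/[K]}$ and none with $|q|\ge e^{-90/[K]}$, such that for every $\eps>0$
\[
g_t(n)=\Sigma_K(n)+O_{t,\eps}\bigl(n^{\frac{\log2}{2\log t}+\eps}\bigr)
\qquad([K]\le n<[K+1]).
\]
\end{theorem}

\begin{theorem}\label{thm:large}
There are absolute constants $t_0$ and $\delta_0>0$ such that for $t\ge t_0$, with the same sets $\calP_K$,
\[
g_t(n)=\Sigma_K(n)+O_t\bigl((\log n)^{-\delta_0}\bigr)
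\qquad([K]\le n<[K+1]).
\]
In particular, $g_t(n)$ is the integer nearest to $\Sigma_K(n)$ for all large $n$.
\end{theorem}

The next result shows that the number of terms has to grow.

\begin{theorem}\label{thm:poles}
For every $t\ge2$, the function $F$ has infinitely many poles in $(0,1)$. Consequently, no fixed finite sum of terms $n^j\lambda^n$, with constant coefficients, approximates $g_t(n)$ with an error $e^{o(n)}$.
\end{theorem}

For large $t$ we also determine the best possible value of $r_3$ in \eqref{eq:EHP}. It is the number $|\rho_3|$ below.

\begin{theorem}\label{thm:third}
For all sufficiently large $t$ there are a non-real $\rho_3$, a constant $\tilde R\ne0$ and $r_4<|\rho_3|$ such that
\[
g_t(n)=R\rho^{n+1}+R_2\rho_2^{n+1}+2\Re\bigl(\tilde R\rho_3^{n+1}\bigr)+O(r_4^n).
\]
Moreover, $|\rho_3|=\rho_2-5\pi^2/(2t^3)+O(t^{-4})$.
\end{theorem}

We expect Theorem~\ref{thm:large} to hold for every $t\ge2$, but we do not prove this, and we have not computed $t_0$. For $t<t_0$ our best error term is that of Theorem~\ref{thm:all}, which is $O(n^{1/2+\eps})$ for binary codes. We make no claim about the convergence of the infinite series over all poles.

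\section{Generating Function}

We use the notation
\[
x_k=q^{[k]},\qquad a_k=1-\frac1{x_k},\qquad \Pi_k=\frac1{a_1\cdots a_k},\qquad \Pi_0=1.
\]
By \cite[Theorem~6]{EHP}, which extends the binary case in \cite{FP},
\[
F=\frac ND,\qquad N=\sum_{k\ge0}x_k\Pi_k,\qquad D=\sum_{k\ge0}\Pi_k.
\]
Both series are holomorphic for $|q|<1$. Let $N_k$ and $D_k$ be their partial sums up to and including the index $k$. Put $A_{j,k}=a_{j+1}\cdots a_k=\Pi_j/\Pi_k$ and
\[
P_k=\frac{D_k}{\Pi_k}=\sum_{j=0}^kA_{j,k}=1+a_kP_{k-1}.
\]
Since $x_{K+l}=q^{[l]}x_K^{t^l}$, we have
\begin{equation}\label{eq:split}
\frac D{\Pi_{K-1}}=P_{K-1}+E(q,x_K),\qquad
E(q,x)=\sum_{i\ge0}\prod_{l=0}^{i}\frac{q^{[l]}x^{t^l}}{q^{[l]}x^{t^l}-1}.
\end{equation}
If $|q|\le e^{1/2}$ and $|x|\le1/e$, then $|q^{[l]}x^{t^l}|\le e^{-t^l/2}$. So the series $E$ converges absolutely there, with a bound independent of $t$. Together with Cauchy's estimate this gives, for $|q|,|q'|\le1$ and $|x|,|x_K|\le1/e$,
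\begin{equation}\label{eq:tail}
\sum_{j\ge K}|\Pi_j|\le C|\Pi_{K-1}|,\qquad |E(q,x)-E(q',x)|\le C|q-q'|.
\end{equation}
Throughout, $C$ and $c$ denote positive absolute constants which may change from line to line.

Write $E(q,x)=\sum_{\nu\ge1}e_\nu(q)x^\nu$ for $|q|\le1$ and $|x|<1$.

\begin{lemma}\label{lem:coeff}
If $|q|=1$ and $\lambda\ge1$, there is an integer $\nu\in[\lambda,3\lambda-1]$ with $|e_\nu(q)|\ge1/\lambda$.
\end{lemma}
\begin{proof}
The identity $(x-1)E(q,x)=x(1+E(q,qx^t))$ yields $e_1=\dots=e_t=-1$ and $e_{t\mu}-e_{t\mu+1}=q^\mu e_\mu$. If $\lambda\le t$, take $\nu=\lceil\lambda\rceil$. Otherwise induction gives $\mu\in[\lambda/t,3\lambda/t-1]$ with $|e_\mu|\ge t/\lambda$, and one of $\nu=t\mu$ and $\nu=t\mu+1$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Fix $w<0$ and put $q=e^{w/[K]}$. As $K\to\infty$, the ratio $[K-j]/[K]\le t^{-j}$ tends to $t^{-j}$. By \eqref{eq:split} and dominated convergence,
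\[
\frac D{\Pi_{K-1}}\longrightarrow\sum_{i\ge0}\prod_{j=1}^i\bigl(1-e^{-w/t^j}\bigr)+E(1,e^w).
\]
The first sum is entire in $w$. If the limit vanished for all $w<0$, then $E(1,x)$ would extend to an entire function of $x$, contrary to Lemma~\ref{lem:coeff}. Choose $w$ with a non-zero limit. The sign of $\Pi_{K-1}$ is $(-1)^{K-1}$, so $D$ has infinitely many zeros in $(0,1)$.

We show that $N\ne0$ at each of them by counting sign changes. Let $y_i=\sum_kx_k^i\Pi_k$; these are the numerators for forests in \cite{HKW}. Then $y_0=D$, $y_1=N$ and $y_i\to1$ as $i\to\infty$. From $x_k^i-x_k^{i-1}=a_kx_k^i$ and $x_k=qx_{k-1}^t$ we get
\[
y_i-y_{i-1}=q^iy_{ti}\qquad(i\ge1).
\]
Suppose that $y_0=y_1=0$, and let $h\ge2$ be the least index with $y_h\ne0$, say of sign $\eta$. Then $y_{ti}=0$ for $i<h$, and $y_{th}$ has sign $\eta$. Let $v<\infty$ be the number of sign changes of $(y_{ti})_i$.

At the indices $0<h<t(h-1)<th$ the sequence $y$ has signs $0,\eta,0,\eta$; here $t(h-1)\ne h$ because $y_h\ne0$. From $th$ onwards it changes sign at least $v$ times. Its differences therefore change sign at least $v+2$ times. But they have the signs of $(y_{ti})_i$, a contradiction.

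Finally, an approximation as in the theorem would make $F$ the sum of a rational function and a function holomorphic in the unit disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
By \cite[Proposition~10]{EHP}, the only poles $1/z$ with $|z|\ge\rho_2$ are the simple poles $1/\rho$ and $1/\rho_2$. Consider $1+1/(2t)\le|z|\le\rho_2$, and write $z=e^v$ with $|\Im v|\le\pi$. By \eqref{eq:split},
\[
D/\Pi_2=3-z-(2-z)z^{t+1}+O(e^{-t/3}),
\]
and the derivative of the error is exponentially small too. Thus $D=0$ means that, for some integer $j$,
\[
(t+1)v=h(v)+2\pi ij+O(e^{-t/3}),\qquad
h(v)=\log\frac{3-e^v}{2-e^v}=\log2+\frac v2+\frac{5v^2}8+O(v^3).
\]
This fixed point equation is a contraction. For fixed $j$ it has exactly one solution, which is simple, namely
\[
v_j=\frac{\log2+2\pi ij}{t+1/2}+\frac{5(\log2+2\pi ij)^2}{8t^3}+O_j(t^{-4}).
\]
Hence $e^{v_0}=\rho_2$ and $\Re v_j=v_0-5\pi^2j^2/(2t^3)+O_j(t^{-4})$.

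For small $\sigma\ge0$ and $z=e^{\sigma+iy}$, the derivative of $|3-z|^2/|2-z|^2$ with respect to $\cos y$ is bounded below by a positive constant. So $\Re h(\sigma+iy)\le h(\sigma)-cy^2$. Since $|\Im v_j|\ge c|j|/t$, it follows that $\Re v_j\le v_0-cj^2/t^3$ for all $j\ne0$ which occur. Therefore $j=\pm1$ give the next zeros after $j=0$, and there are no others of that modulus.

At these two zeros $N/\Pi_2=a_1a_2+x_1a_2+x_2+o(1)\to-1/2$ as $t\to\infty$, so they are poles. The residue theorem completes the proof.
\end{proof}

\section{Asymptotics}\label{sec:asy}

Let $K$ be large and $M=[K]$. For an $M$-th root of unity $\zeta$ we use the coordinate $q=\zeta e^{w/M}$, so that $x_K=e^w$. Put
\[
P(w)=P_{K-1}(q),\qquad G(w)=\frac{D(q)}{\Pi_{K-1}(q)}=P(w)+E(q,e^w),\qquad
\mu=\max_{|w+100|\le5}|G(w)|.
\]
The function $P$ is entire and $G$ is holomorphic for $\Re w<0$. As $[1]+\dots+[K-1]\le M$,
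\begin{equation}\label{eq:A}
|A_{j,K-1}(q)|\le2^{K-1-j}e^{|w|}.
\end{equation}

We need circles on which $G$ is not too small. We use Cartan's estimate \cite[Chapter~I, Theorem~11]{Levin}: if $f$ is holomorphic for $|z|\le2e\varrho$, $f(0)=1$ and $0<\eta\le3e/2$, then
\[
\log|f(z)|\ge-\Bigl(2+\log\frac{3e}{2\eta}\Bigr)\log\max_{|z'|=2e\varrho}|f(z')|
\]
for $|z|\le\varrho$ outside discs whose radii sum to at most $4\eta\varrho$.

The next lemma rests on the fact that $E$ is almost periodic in $w$ with slowly decaying Fourier coefficients, so that an entire function of moderate growth cannot cancel it accurately.

\begin{lemma}\label{lem:min}
For $0<\eps\le1$ there are $R_0\ge200$ and $H_0$, depending only on $\eps$, with the following property. If $H_0\le H\le2\log M$ and
\[
\max_{|w|\le R_0}|P(w)|\le e^H(1+\mu),
\]
then $|G|\ge e^{-\eps H}(1+\mu)$ on some circle $|w+100|=\varrho$ with $5\le\varrho\le10$.
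\end{lemma}
\begin{proof}
Let $\delta\le1/4$ be a small absolute multiple of $\eps$, and let $L=2400/\delta$. We choose $R_0$ and then $H_0$ large in terms of $\delta$.

We first show that $\mu\ge e^{-\delta H}$. Suppose not. Then $|P|\le2e^H$ for $|w|\le R_0$. By \eqref{eq:tail} and $1/M\le e^{-H/2}$,
\[
P(w)=-E(\zeta,e^w)+O(e^{-\delta H})\qquad(|w+100|\le5).
\]
So $h(w)=P(w+\pi i)-P(w-\pi i)$ is $O(e^{-\delta H})$ for $|w+100|\le1$, and it is $O(e^H)$ for $|w+100|\le R_0-104$. For large $R_0$, the three circles theorem gives $h=O(e^{-\delta H/2})$ on the segment $[-100,L]$.

Take $\nu$ from Lemma~\ref{lem:coeff} with $q=\zeta$ and $\lambda=\delta H/1200$. Then $100\nu\le\delta H/4$ and $\nu L\ge2H$. The integrals $J(\sigma)=\int_{\sigma-\pi i}^{\sigma+\pi i}P(w)e^{-\nu w}\,dw$ satisfy
\[
J(-100)=-2\pi i\,e_\nu(\zeta)+O(e^{-3\delta H/4}),\qquad J(L)=O(e^{-H}).
\]
By Cauchy's theorem,
\[
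|J(-100)-J(L)|\le\int_{-100}^L|h(\sigma)|e^{-\nu\sigma}\,d\sigma=O_\delta(e^{-\delta H/4}).
\]
For large $H$ this contradicts $|e_\nu(\zeta)|\ge1/\lambda$.

Next, $|P|\le C(1+\mu)$ for $|w+100|\le5$. By the three circles theorem, $|P|\le Ce^{\delta H}(1+\mu)$ for $|w+100|\le90$. On this disc we therefore have
\[
|G|\le Ce^{\delta H}(1+\mu)\le e^{3\delta H}\mu.
\]
Apply Cartan's estimate, with radius $15$ and $\eta=1/30$, around a point where $\mu$ is attained. The exceptional diameters sum to at most $4$, so some circle $|w+100|=\varrho\in[5,10]$ avoids them. On it $|G|\ge e^{-C\delta H}\mu\ge e^{-\eps H}(1+\mu)$.
\end{proof}

For each $\zeta$, choose $\varrho_\zeta\in[5,10]$ so as to maximise $\min_{|w+100|=\varrho}|G|$, and put
\[
\Delta_\zeta=\{\zeta e^{w/M}:|w+100|<\varrho_\zeta\},\qquad
\Omega=\{|q|<e^{-100/M}\}\cup\bigcup_\zeta\Delta_\zeta.
\]
We define $\calP_K$ to be the set of poles of $F$ in $\Omega$. In the coordinate $w$ the centres are $2\pi$ apart, so the $\Delta_\zeta$ cover the circle $|q|=e^{-100/M}$. Hence $\partial\Omega$ consists of arcs of the curves $\partial\Delta_\zeta$, each of length $O(1/M)$, and $D\ne0$ on it. The residue theorem gives
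\begin{equation}\label{eq:cauchy}
g_t(n)-\Sigma_K(n)=\frac1{2\pi i}\int_{\partial\Omega}\frac{F(q)}{q^{n+1}}\,dq.
\end{equation}
For $n<[K+1]$ we have $|q|^{-n-1}=O_t(1)$ when $|q|\ge e^{-110/M}$. Also, by \eqref{eq:tail},
\begin{equation}\label{eq:num}
|F|\le\frac C{|G|}\sum_{j<K}|A_{j,K-1}|\qquad\text{on }\partial\Delta_\zeta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By \eqref{eq:A}, Lemma~\ref{lem:min} applies with $H=K\log2+R_0$. So $1/|G|\ll2^{\eps K}$ on every $\partial\Delta_\zeta$.

The subset sums of $[1],[2],\dots$ are distinct. Hence $A_{j,K-1}$ is a polynomial in $1/q$ of degree at most $M$ with $2^{K-1-j}$ non-zero coefficients, all equal to $\pm1$. The maximum of $|A_{j,K-1}|^2$ on $\partial\Delta_\zeta$ is at most $C$ times its mean over $|w+100|\le11$, and these larger discs have bounded overlap. Parseval's identity thus gives
\[
\frac1M\sum_\zeta\max_{\partial\Delta_\zeta}|A_{j,K-1}|^2\le C\,2^{K-j}.
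\]
By \eqref{eq:num} and the Cauchy--Schwarz inequality, \eqref{eq:cauchy} is $O(2^{K/2+\eps K})$. Since $2^K\ll n^{\log2/\log t}\le n$, this is the stated error term.

It remains to count the poles. On $|q|=e^{-50/M}$ we have $|D|\le CK\prod_{1\le j<K}\max(1,|1-x_j|^{-1})$, so the mean of $\log|D|$ is at most $CK$. As $D(0)=1$, Jensen's formula shows that $D$ has $O(KM)$ zeros with $|q|\le e^{-90/M}$.
\end{proof}

\section{Large Alphabets}

This section proves Theorem~\ref{thm:large}. On the unit circle, $\log|\Pi_k|$ behaves like a centred random walk. At time $K$ this walk is usually far below its maximum. Then $N$ and $D$ are dominated by early terms, $F$ is nearly constant on arcs of length $1/n$, and such arcs contribute almost nothing to \eqref{eq:cauchy}. For the remaining arcs we need a moment bound of order greater than one, which is Proposition~\ref{prop:moment}.

The comparison of lacunary sums with random walks is classical, see Kac \cite{Kac}, and our martingale is constructed in the manner of Gordin \cite{Gordin}. The recursion $P_k=1+a_kP_{k-1}$ is a deterministic analogue of the critical affine recursion of Babillot, Bougerol and Elie \cite{BBE}, and the cycles below play the role of ladder epochs in that theory. Lemma~\ref{lem:walk} uses Lamperti's test function method \cite{Lamperti}, and Lemma~\ref{lem:below} is akin to the polynomial bounds in \cite{GPZ}. We prove all the estimates in the form needed here.

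From now on $t$ is large, and $o(1)$ refers to $t\to\infty$, uniformly in $q$ and in all times. Constants implied by $\ll$ may depend on $t$ and $\eps$.

\subsection{Regular times}
Let $q=e^{2\pi i\theta}$ with $\theta$ uniform in $[0,1)$; we discard the roots of unity. Since $|a_k|\le2$,
\begin{equation}\label{eq:half}
|\Pi_{k-s}|\le2^s|\Pi_k|,\qquad\sum_{k-s<j\le k}|\Pi_j|\le2^s|\Pi_k|.
\end{equation}
Put
\[
U_k=|D_k|+|\Pi_k|,\qquad S_k=\sum_{j\le k}|\Pi_j|,\qquad W_k=S_k/U_k\ge1/2.
\]

Let $\ell_0=1$ and $\ell_k=1/(\lfloor\sqrt t\rfloor t^{k-1})$ for $k\ge1$. Divide $[0,1)$ into \emph{cells of level $k$} of length $\ell_k$, and let $\calF_k$ be the $\sigma$-field which they generate. On a cell of level $k\ge1$, the point $x_j$ makes between $t^{j-k-1/2}$ and $4t^{j-k-1/2}$ turns around the circle. On the cell of level $0$ it makes a whole number of turns. In particular, $x_j$ has conditional density $1+o(1)$ given $\calF_{j-1}$, and it varies by $o(1)$ on cells of level $j$.

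Call the time $k$ \emph{regular} if, on the whole cell of level $k$ containing $\theta$,
\begin{equation}\label{eq:regular}
|a_j|\ge t^{-(k-j+1)/4}\qquad(1\le j\le k).
\end{equation}
Let $0=\tau_0<\tau_1<\cdots$ be the regular times. Put $\calG_i=\calF_{\tau_i}$, and let $s_i=\tau_i-\tau_{i-1}$ be the length of the $i$-th \emph{step}.

\begin{lemma}\label{lem:regular}
\textup{(a)} Let $k$ be regular and $q'=qe^{2\pi iu}$ with $u\in\mathbb C$, $|u|\le\ell_k$. Passing from $q$ to $q'$ changes $D_k$ and $N_k$ by $o(1)|\Pi_k|$, and it changes $\Pi_k$, $S_k$, $U_k$ by factors $1+o(1)$.

\textup{(b)} $\P(s_{i+1}>s\mid\calG_i)\le t^{-s/5}$ for $s\ge1$.

\textup{(c)} There is a $(\calG_i)$-martingale $V_i=-\log|\Pi_{\tau_i}|+o(1)$ whose increments $X_i=V_i-V_{i-1}$ satisfy $\E(X_i^2\mid\calG_{i-1})\ge1/2$ and $\E(|X_i|^r\mid\calG_{i-1})\le C_r$ for all $r\ge1$.
\end{lemma}
\begin{proof}
(a) For $j\le k$, both $a_j$ and $x_j$ change by $O(t^{j-k-1/2})$. By \eqref{eq:regular}, the relative change of $a_j$, and hence of $\Pi_j$, is $O(t^{-1/4-3(k-j)/4})$. Now sum over $j$, using \eqref{eq:half}.

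(b) Let $k$ be regular. Let $\calE_{j,l}\in\calF_l$ be the event that \eqref{eq:regular} fails for the index $j$ at time $l$. It forces $|a_j|\le Ct^{-(l-j+1)/4}$, so
\[
\P(\calE_{j,l}\mid\calF_{j-1})\le Ct^{-(l-j+1)/4}.
\]
Indices $j\le k$ never fail after time $k$. Suppose that $k+1,\dots,k+s$ are all irregular. Working backwards from $k+s$, we can partition these times into intervals $[j,l]$ for which $\calE_{j,l}$ occurs. There are $2^{s-1}$ partitions, each of conditional probability at most $C^st^{-s/4}$.

(c) Let $Z_k=\sum_{j\ge1}\E(\log|a_j|\mid\calF_k)$. The mean of $\log|a_j|$ over a full turn is zero, so the terms with $j>k$ are $O(t^{k-j+1/2})$. Thus $(Z_k)$ is a martingale. At regular times $Z_k=-\log|\Pi_k|+o(1)$, by the proof of (a).

For $j\le l$, the mean of $|\log|a_j||$ over a cell of level $l$ is $O((l-j+1)\log t)$. Hence $|Z_{k+s}-Z_k|\le Cs^2\log t$ if $k$ is regular. By (b) and dominated convergence, $V_i=Z_{\tau_i}$ is a martingale. The event $s_i\ge2$ contributes $o(1)$ to each conditional moment of $X_i$. If $s_i=1$, then $X_i=\log|a_{\tau_{i-1}+1}|+o(1)$. Finally, $\log|1-x|$ has finite moments on the circle, and its second moment is $\pi^2/12>1/2$.
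\end{proof}

Note that (b) implies $\E(s_i\mid\calG_{i-1})\le2$ and $\E(64^{s_i}\mid\calG_{i-1})\le C$.

\begin{lemma}\label{lem:walk}
Let $\beta$ be a stopping index, let $y\ge0$ be $\calG_\beta$-measurable, and put $Y_i=y+V_i-V_\beta$. Let $\sigma'$ be the first $i\ge\beta$ with $Y_i<0$. Conditionally on $\calG_\beta$, for integers $h\ge1$ and $\eps>0$,
\[
\textup{(a)}\quad\E\sum_{\beta\le i<\sigma'}(1+Y_i)^{-3}\le C,\qquad
\textup{(b)}\quad\P(\sigma'-\beta>h)\ll(1+y)h^{-1/2+\eps}.
\]
\end{lemma}
\begin{proof}
(a) Let $\varphi(Y)=1/\max(b+Y,b/2)$. For $Y\ge0$, $z=b+Y$ and real $X$,
\[
\varphi(Y+X)\ge\frac1z-\frac X{z^2}+\frac{2X^2}{3z^3}-\frac{28X^4}{z^5}.
\]
For $|X|\le z/2$ this follows by expanding $1/(z+X)$, and otherwise the right-hand side is not positive. So for a large absolute constant $b$, the conditional drift of $\varphi(Y_i)$ is at least $(b+Y_i)^{-3}/4$ while $Y_i\ge0$. Since $\varphi$ is bounded, (a) follows.

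(b) We may assume $y\le\sqrt h$. Stop when $Y$ leaves $[0,\sqrt h]$, or after $h$ steps. Let $T$ be the number of steps taken and $Y^*$ the final value. Let $X^*$ be the largest of the $h$ absolute increments, so that $\E(X^*)^2\ll h^{2\eps}$.

From $\E Y^*=y$ and $Y^*\ge-X^*$ we get $\E|Y^*|\ll y+h^\eps$. Also $(Y^*)^2\le2\sqrt h\,|Y^*|+4(X^*)^2$. For small $\eps$ this gives $\E T\le2\E(Y^*)^2\ll\sqrt h\,(y+h^\eps)$. If $\sigma'-\beta>h$, then $T=h$ or $Y^*>\sqrt h$. Markov's inequality bounds both events.
\end{proof}

\begin{lemma}\label{lem:below}
There is an absolute constant $c>0$ such that
\[
\P\bigl(K\text{ regular},\ S_K\le\exp(K^{1/5})|\Pi_K|\bigr)\ll K^{-c}.
\]
\end{lemma}
\begin{proof}
Let $A\ge2$ be a large absolute constant. Let $l$ run through the $I\asymp\log K$ integers with $K^{1/2}\le d_l:=A^{2l}\le K$. Let $\kappa_l$ be the first regular time $\ge K-d_l$. For the least $l$, let $\kappa_{l-1}$ be the first regular time $\ge K$. Put
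\[
\Xi_l=A^{-l}(Z_{\kappa_{l-1}}-Z_{\kappa_l}).
\]
These variables are revealed in order of decreasing $l$.

Each $A^l\Xi_l$ is a sum of at most $d_l$ increments $X_i$. Given $\calF_{\kappa_l}$, the variable $\Xi_l$ has mean zero and, by Burkholder's inequality, fourth moment at most $C$. If $\kappa_l\le K-3d_l/4$, then the expected number of increments is at least $d_l/4$, so the variance is at least $1/8$. In that case $\P(\Xi_l\ge c_1\mid\calF_{\kappa_l})\ge c_1$ for an absolute $c_1>0$. By Lemma~\ref{lem:regular}(b), the probability that $\kappa_l>K-3d_l/4$ for some $l$ is $\ll K^{-1}$. Azuma's inequality now shows that, outside an event of probability $\ll e^{-cI}+K^{-1}$, at least $c_1I/2$ indices satisfy $\Xi_l\ge c_1$.

On the event in the lemma we have, for every $l$ and large $K$,
\[
\sum_{l'\le l}A^{l'}\Xi_{l'}=Z_K-Z_{\kappa_l}\le K^{1/5}+1\le c_1A^l/2.
\]
Take $A$ so large that $\sum_{j\ge1}A^{-j/2}<c_1/2$. Then each $l$ with $\Xi_l\ge c_1$ has some $l'<l$ with $|\Xi_{l'}|\ge A^{(l-l')/2}$. A given $l'$ serves at most $2\log^+|\Xi_{l'}|/\log A$ values of $l$. Hence $\prod_l\max(1,|\Xi_l|)\ge A^{c_1I/4}$. The expectation of this product is at most $C^I$, so for large $A$ this has probability at most $e^{-I}$.
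\end{proof}

\subsection{Cancellation in the denominator}
Put $p=5/4$.

\begin{lemma}\label{lem:anti}
For every $\eta>0$ there is an $m$ such that, for all sufficiently large $t$ and all $i$,
\[
\E\bigl((|\Pi_{\tau_i}|/U_{\tau_{i+m}})^p\bigm|\calG_i\bigr)\le\eta.
\]
\end{lemma}
\begin{proof}
First let $x_1,x_2,\dots$ be independent and uniform on the unit circle. Put $a_j=1-\bar x_j$, $b_j=1/a_j$ and
\[
T_m=b_1+b_1b_2+\dots+b_1\cdots b_m.
\]
We claim that
\begin{equation}\label{eq:iid}
\sup_{\gamma\in\mathbb C}\E|\gamma+T_m|^{-4/3}\le C\qquad(m\ge4).
\end{equation}
Write $T_m=b_1z_1$, where $z_j=1+b_{j+1}z_{j+1}$ and $z_m=1$.

Let $|\gamma|\ge1/4$; here $m\ge3$ will suffice. We have $|\gamma+b_1z_1|\ge|\gamma+z_1-\gamma\bar x_1|/2$. The identity $|\alpha-\gamma\bar x|^2=(|\alpha|-|\gamma|)^2+4|\alpha\gamma|\sin^2(\phi/2)$, where $\phi$ is uniform if $x$ is, gives
\[
\E_x|\alpha-\gamma\bar x|^{-4/3}\le C\max(|\alpha|,|\gamma|)^{-2/3}\bigl||\alpha|^2-|\gamma|^2\bigr|^{-1/3}.
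\]
So the mean over $x_1$ is at most $C\bigl||\gamma+z_1|^2-|\gamma|^2\bigr|^{-1/3}$. Now $b_2=(1+iy)/2$ with $y$ a standard Cauchy variable, and $|\gamma+z_1|^2-|\gamma|^2$ is a quadratic in $y$ with leading coefficient $|z_2|^2/4$. Factorising it and using the Cauchy--Schwarz inequality, we bound the mean over $x_2$ by $C|z_2|^{-2/3}$. Since $|z_2|\ge|1+z_3-\bar x_3|/2$, the mean over $x_3$ is at most $C$.

If $|\gamma|<1/4$, then $|\gamma+b_1z_1|\ge|(1+\gamma a_1)+b_2z_2|/2$ and $|1+\gamma a_1|\ge1/2$. The first case applies to the shifted sequence. This proves \eqref{eq:iid}.

The centred random walk $\log|b_1\cdots b_j|$ is almost surely unbounded above. Let $J$ be the first $j$ with $|b_1\cdots b_j|\ge\Lambda$. On $J\le m-4$, condition on the first $J$ variables and use \eqref{eq:iid}. On the complement use H\"older's inequality. This gives
\[
\sup_\gamma\E|\gamma+T_m|^{-p}\le C\Lambda^{-p}+C\,\P(J>m-4)^{1/16},
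\]
which is at most $\eta/2$ for suitable $\Lambda$ and $m$.

Return to the original variables, and let $k=\tau_i$. We have $P_{k+m}=AP_k+Q$, where $A=A_{k,k+m}$ and $Q$ are fixed polynomials in $\bar x_{k+1},\dots,\bar x_{k+m}$. Therefore
\[
\frac{|\Pi_k|}{U_{k+m}}=\frac{|A|}{1+|AP_k+Q|}.
\]
This is a continuous function of $(P_k,x_{k+1},\dots,x_{k+m})$. It is at most $C_m/(1+|P_k|)$, and also at most $|P_k+T_m|^{-1}$, with $T_m$ formed from $x_{k+1},\dots,x_{k+m}$.

By Lemma~\ref{lem:regular}(a), $P_k$ varies by $o(1)(1+|P_k|)$ on the cell. The conditional law of $(x_{k+1},\dots,x_{k+m})$ tends weakly to the uniform law, uniformly in $k$ and in the cell. So the conditional $p$-th moment is at most $\eta/2+o(1)$. Finally, the event $\tau_{i+m}>k+m$ contributes $o(1)$, by \eqref{eq:half} and Lemma~\ref{lem:regular}(b).
\end{proof}

\begin{proposition}\label{prop:moment}
For $\eps>0$ and all $t$ sufficiently large in terms of $\eps$,
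\[
\E\bigl(W_K^{9/8};\ K\text{ regular}\bigr)\ll K^\eps\qquad(K\ge1).
\]
\end{proposition}
\begin{proof}
As $W_K\le2^{K+1}$, we may assume $K\ge100$. Let $v_i=e^{-V_i}$, and let $u_i$ be the infimum of $U_{\tau_i}$ over the cell of level $\tau_i$. These are $\calG_i$-measurable, and they are within a factor $1.01$ of $|\Pi_{\tau_i}|$ and $U_{\tau_i}$. Put $\omega_i=2^{s_i}v_i$. By \eqref{eq:half}, step $i$ adds at most $1.01\omega_i$ to $S$.

\emph{Step 1: cycles.} Let $B\ge20$ and $m$ be absolute constants, chosen below. A \emph{cycle} starting at the index $\beta$ is defined as follows. Put $u=u_\beta$, and let $\sigma$ be the first $i\ge\beta$ for which one of these holds:
\begin{itemize}
\item[(A)] $v_i>u/B$;
\item[(B)] those $\omega_l$ with $\beta<l\le i$ and $\omega_l\ge u/K^2$ have sum at least $u/4$.
\end{itemize}
The cycle ends, and the next one starts, at $\beta'=\sigma+m$ if (A) holds at $\sigma$, and at $\beta'=\sigma$ otherwise. We call these case A and case B. Put $\xi=u/u_{\beta'}$ if $\beta'\le K$, and $\xi=0$ otherwise. We claim that
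\begin{equation}\label{eq:contract}
\E(\xi^p\mid\calG_\beta)\le1/2.
\end{equation}

Let $Y_i=\log(u/(Bv_i))$, so that (A) says $Y_i<0$. If $\sigma>\beta$, then $|D_{\tau_\beta}|\ge0.9u$. For $\beta\le i<\sigma$ and $i\le K$ we therefore have
\begin{equation}\label{eq:wait}
S_{\tau_i}-S_{\tau_\beta}\le1.01(u/4+u/K)\le0.3u,\qquad u_i\ge u/2.
\end{equation}
In case A, \eqref{eq:half} gives
\begin{equation}\label{eq:caseA}
u/u_i\le2B\cdot2^{\tau_i-\tau_\sigma}\qquad(\sigma\le i\le\sigma+m).
\end{equation}
In case B, \eqref{eq:wait} gives $\xi\le3$ if $\omega_\sigma\le u/8$. If $\omega_\sigma>u/8$, then $\xi\le9\cdot2^{s_\sigma}$. Since $\sum_{\beta<l\le\sigma}\omega_l\ge u/4$, in case B we obtain
\[
\xi^p\le C\sum_{\beta<l\le\sigma}2^{ps_l}\frac{\omega_l}u
\le\frac CB\sum_{\beta<l\le\sigma}8^{s_l}e^{-Y_l}
\le\frac CB\sum_{\beta<l\le\sigma}\frac{8^{s_l}(1+|X_l|)^3}{(1+Y_{l-1})^3}.
\]
By Lemmas~\ref{lem:regular} and~\ref{lem:walk}(a), the conditional mean of the right-hand side is at most $C/B$. Fix $B$ so that this is at most $1/4$. In case A we have $\xi\le2B|\Pi_{\tau_\sigma}|/U_{\tau_{\sigma+m}}$. Choose $m$ by Lemma~\ref{lem:anti} with $\eta=(2B)^{-p}/4$. This proves \eqref{eq:contract}.

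We label consecutive cycles by $\nu=0,1,\dots$ and write $\beta_\nu,\sigma_\nu,\xi_\nu$ accordingly. If $K$ is regular, write $K=\tau_{i^*}$, where $i^*\le K$. Define $\nu^*$ by $\beta_{\nu^*}\le i^*<\beta_{\nu^*+1}$.

\emph{Step 2: a crude bound.} Start the cycles at a fixed index $i\le K$. If $K$ is regular and $i\le i^*$, then \eqref{eq:wait} and \eqref{eq:caseA} give
\[
u_i/U_K\le C\,\xi_0\cdots\xi_{\nu^*-1}\,2^{\tau_{\sigma_{\nu^*}+m}-\tau_{\sigma_{\nu^*}}}.
\]
Sum the $p$-th power over the possible values of $\nu^*$ and use \eqref{eq:contract}. The conditional $p$-th moment given $\calG_i$ is then at most $C$. Since $S_K\le u_0+C\sum_{1\le i\le i^*}2^{s_i}u_i$, Minkowski's inequality yields
\begin{equation}\label{eq:crude}
\E(W_K^p;\ K\text{ regular})\ll K^p.
\end{equation}

\emph{Step 3: the number of cycles.} From now on the cycles start at the index $0$. We claim that the expected number of cycles with $K-d\le\tau_{\beta_\nu}\le K$ is $\ll\sqrt{d+1}$.

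Let these cycles be $\nu,\dots,\nu+l$, if there are any. By \eqref{eq:contract}, $2^j(\xi_\nu\cdots\xi_{\nu+j-1})^p$ is a non-negative supermartingale in $j$ starting at $1$. Its supremum $\Gamma$ satisfies $\P(\Gamma>\lambda)\le1/\lambda$, so $\E\log\Gamma\le1$. Moreover,
\[
l\log2\le\log\Gamma+p\log(u_{\beta_{\nu+l}}/u_{\beta_\nu}).
\]
Since $U_{k'}\le U_k+2(S_{k'}-S_k)$ for $k'\ge k$, the last logarithm is at most
\[
C+\log(d+1)+\max s_i+\max|V_i-V_{\beta_\nu}|,
\]
with maxima over $\beta_\nu<i\le\beta_\nu+d$. By Lemma~\ref{lem:regular} and Doob's inequality, this has mean $\ll\sqrt{d+1}$, which proves the claim. Dyadic summation gives
\begin{equation}\label{eq:count}
\E\sum_{\nu:\ \tau_{\beta_\nu}\le K}(1+K-\tau_{\beta_\nu})^{-1/2}\ll\log K.
\end{equation}

\emph{Step 4: the sharp bound.} Let $s_*=\lceil105\log K/\log t\rceil$, and let $\calE$ be the event that $s_i>s_*$ for some $i\le K$. Then $\P(\calE)\le K^{-20}$. Take $t$ so large that $2^{(m+1)s_*}\ll K^\eps$, where we may assume $\eps\le1$.

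Call a cycle \emph{clean} if $\beta'\le K$ and $s_i\le s_*$ for all $i\le\beta'$. By Step 1, a clean cycle has $\xi\ll K^\eps$. In both cases A and B it satisfies
\[
|\Pi_{\tau_\sigma}|\gg2^{-s_*}u/K^2,\qquad|D_{\tau_\sigma}|\ll u+2^{s_*}|\Pi_{\tau_\sigma}|.
\]
As $|P_{k+1}|\le1+2|P_k|$, it follows that $|P_{\tau_{\beta'}}|\ll K^3$. So the cycle after a clean one starts with $\max(Y_\beta,0)\ll\log K$. The same is true of the first cycle.

Suppose that $K$ is regular and $\calE$ fails. All cycles before $\nu^*$ are then clean. By \eqref{eq:half}, \eqref{eq:wait} and \eqref{eq:caseA},
\[
S_K\ll K^\eps\Bigl(U_K+\sum_{\nu\le\nu^*}u_{\beta_\nu}\Bigr),\qquad U_K\gg K^{-\eps}u_{\beta_{\nu^*}}.
\]
H\"older's inequality gives
\begin{equation}\label{eq:W}
W_K^p\ll K^{3\eps}\sum_{\nu\le\nu^*}(1+\nu^*-\nu)\,(\xi_\nu\cdots\xi_{\nu^*-1})^p.
\end{equation}

Fix $\nu$ and $l$, condition on $\calG_{\beta_\nu}$, and put $d=K-\tau_{\beta_\nu}$. If $\nu^*=\nu+l$, then one of the cycles $\nu,\dots,\nu+l$ has
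\[
\sigma-\beta\ge\frac d{(l+1)s_*}-m.
\]
Given the past at the start of that cycle, with its predecessors clean, Lemma~\ref{lem:walk}(b) shows that this has probability $\ll K^\eps\sqrt{(l+1)/(d+1)}$. If the factor $\xi^p$ of that cycle occurs in \eqref{eq:W}, we bound it by $O(K^{2\eps})$. For the other factors we use \eqref{eq:contract}. Thus the pair $(\nu,l)$ contributes
\[
\ll K^{6\eps}(l+1)^{5/2}\,2^{-l}(d+1)^{-1/2}
\]
to the conditional mean of \eqref{eq:W}. Summing over $l$ and using \eqref{eq:count}, we find that the mean of $W_K^p$ over $\{K\text{ regular}\}\setminus\calE$ is $\ll K^{7\eps}$.

On $\calE$, H\"older's inequality and \eqref{eq:crude} bound the contribution to the moment of order $9/8$ by $O(K^{9/8-2})$. Replacing $\eps$ by $\eps/7$ completes the proof.
\end{proof}

\subsection{The contour integral}
We can now estimate \eqref{eq:cauchy}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
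For $q=e^{2\pi i\theta}$, let $k=k(\theta)$ be the last regular time before $K$, and put $s=K-k\ge1$. Quantities without an argument are evaluated at $q$.

\emph{A majorant for $F$.} Let $\zeta$ be an $M$-th root of unity within angular distance $30/M$ of $q$. We claim that
\begin{equation}\label{eq:major}
\max_{\partial\Delta_\zeta}|F|\le\calW(\theta):=C_1^sW_k
\end{equation}
for an absolute constant $C_1$. Take $R_0$ and $H_0$ from Lemma~\ref{lem:min} with $\eps=1$. Since $M\ell_k\ge\sqrt t$, Lemma~\ref{lem:regular}(a) applies to all $q'=\zeta e^{w/M}$ with $|w|\le R_0$.

Put $A(w)=A_{k,K-1}(q')$. Each factor $a_j$ of $A$ has modulus at least $100[j]/M$ at $w=-100$, and it varies by at most $C[j]/M$ on $|w|\le R_0$. Hence $|A(w)|\le C^s|A(-100)|$ there. By \eqref{eq:A},
\[
P(w)=P_k(q')A(w)+O(2^s)\qquad(|w|\le R_0).
\]
Let $\Lambda=(1+|P_k|)|A(-100)|$. Taking $w=-100$ shows that $\Lambda\le C2^s(1+\mu)$. It follows that $|P(w)|\le C^s(1+\mu)$ for $|w|\le R_0$.

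Lemma~\ref{lem:min} therefore applies with $H=Cs$. Indeed, $H\ge H_0$ for large $C$, and $H\le2\log M$ for large $t$. We obtain $|G|\ge C^{-s}(1+\Lambda)$ on $\partial\Delta_\zeta$. On the other hand, $S_k/|\Pi_k|=W_k(1+|P_k|)$, so the sum in \eqref{eq:num} is at most $C^s(W_k\Lambda+1)$. As $W_k\ge1/2$, this proves \eqref{eq:major}.

Given that $K-s$ is regular, the conditional probability of $k(\theta)=K-s$ is at most $t^{-(s-1)/5}$. By Lemma~\ref{lem:regular}(a) and Proposition~\ref{prop:moment}, for $t$ large in terms of $\eps$,
\begin{equation}\label{eq:Wmoment}
\E\,\calW^{9/8}\ll K^\eps\sum_{s\ge1}C_1^{9s/8}t^{-(s-1)/5}\ll K^\eps.
\end{equation}

\emph{Where $F$ is nearly constant.} Call $\theta$ \emph{calm} if
\[
s\le\log K,\qquad W_k\le K,\qquad S_k\ge\exp(K^{1/6})|\Pi_k|.
\]
By Lemma~\ref{lem:regular}(b), by \eqref{eq:Wmoment} with $\eps\le1/8$, and by Lemma~\ref{lem:below} summed over $s\le\log K$,
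\begin{equation}\label{eq:calm}
\P(\theta\text{ is not calm})\ll K^{-c_2}
\end{equation}
for an absolute constant $0<c_2\le1$.

Let $\theta$ be calm, and let $q'$ lie in the box
\[
\{qe^{w/M}:-110\le\Re w\le-90,\ |\Im w|\le50\}.
\]
Then $|a_j(q')|\ge t^{-s}$ for $k<j<K$. By \eqref{eq:tail} and \eqref{eq:A},
\[
\sum_{j>k}|\Pi_j(q')|\le C2^st^{s^2}|\Pi_k|.
\]
However, $|D_k|\ge(\exp(K^{1/6})/K-1)|\Pi_k|$. So, by Lemma~\ref{lem:regular}(a), $D(q')$ and $N(q')$ differ from $D_k$ and $N_k$ by $O_t(K^{-3}|D_k|)$. Also $|N_k/D_k|\le2K$. For large $K$, the function $F$ therefore has no pole in the box, and
\begin{equation}\label{eq:const}
F(q')=N_k/D_k+O_t(K^{-2})\qquad\text{throughout the box.}
\end{equation}

\emph{Conclusion.} The \emph{sector} of $\zeta$ consists of the directions within angular distance $\pi/M$ of $\zeta$. Call $\zeta$ \emph{rough} if its sector contains no calm $\theta$. If $\zeta$ is not rough, the closure of $\Delta_\zeta$ lies in one of the boxes and contains no pole. So in \eqref{eq:cauchy} we may replace $\Omega$ by the union of $\{|q|<e^{-100/M}\}$ and the rough $\Delta_\zeta$.

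Divide the circle $|q|=e^{-100/M}$ into $n$ equal arcs. As $n\ge M$, each has angle at most $2\pi/M$. An arc which meets no rough $\Delta_\zeta$ lies in one of the boxes. The integral of $q^{-n-1}$ over such an arc is zero. By \eqref{eq:const}, these arcs together contribute $O_t(K^{-2})$.

The rest of the contour can be divided into pieces of length $O(1/M)$, one for each rough $\zeta$. The piece belonging to $\zeta$ consists of part of $\partial\Delta_\zeta$, and of parts of the circle within angle $(10+2\pi)/M$ of $\zeta$ which lie in sectors of non-rough roots $\zeta'$. On these latter parts we apply the maximum principle in $\Delta_{\zeta'}$. Since $10+4\pi<30$, inequality \eqref{eq:major} gives $|F|\le\calW(\theta)$ on the whole piece, for every $\theta$ in the sector of $\zeta$.

The sectors have measure $1/M$ each. By H\"older's inequality, \eqref{eq:Wmoment} and \eqref{eq:calm},
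\[
|g_t(n)-\Sigma_K(n)|\ll K^{-2}+\E(\calW;\ \theta\text{ not calm})\ll K^{-2}+K^{8\eps/9-c_2/9}.
\]
Choose $\eps=c_2/16$, and then $t_0$. Since $K\asymp_t\log n$, the theorem follows with $\delta_0=c_2/18$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBE} M. Babillot, P. Bougerol and L. Elie, \emph{The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case}, Ann. Probab. \textbf{25} (1997), 478--493.
\bibitem{Boyd} D. W. Boyd, \emph{The asymptotic number of solutions of a diophantine equation from coding theory}, J. Combin. Theory Ser. A \textbf{18} (1975), 210--215.
\bibitem{EHK} C. Elsholtz, C. Heuberger and D. Krenn, \emph{Algorithmic counting of nonequivalent compact Huffman codes}, arXiv:1901.11343.
\bibitem{EHP} C. Elsholtz, C. Heuberger and H. Prodinger, \emph{The number of Huffman codes, compact trees, and sums of unit fractions}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1065--1075; arXiv:1108.5964.
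\bibitem{FP} P. Flajolet and H. Prodinger, \emph{Level number sequences for trees}, Discrete Math. \textbf{65} (1987), 149--156.
\bibitem{Gordin} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.
\bibitem{GPZ} O. Gurel-Gurevich, Y. Peres and O. Zeitouni, \emph{Localization for controlled random walks and martingales}, arXiv:1309.4512.
\bibitem{HR1} G. H. Hardy and S. Ramanujan, \emph{Asymptotic formulae in combinatory analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.
\bibitem{HR2} G. H. Hardy and S. Ramanujan, \emph{On the coefficients in the expansions of certain modular functions}, Proc. Roy. Soc. London Ser. A \textbf{95} (1918), 144--155.
\bibitem{HKW} C. Heuberger, D. Krenn and S. Wagner, \emph{Canonical trees, compact prefix-free codes and sums of unit fractions: a probabilistic analysis}, SIAM J. Discrete Math. \textbf{29} (2015), 1600--1653; arXiv:1503.08791.
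\bibitem{Kac} M. Kac, \emph{On the distribution of values of sums of the type $\sum f(2^kt)$}, Ann. of Math. (2) \textbf{47} (1946), 33--49.
\bibitem{KMN} J. Koml\'os, W. Moser and T. Nemetz, \emph{On the asymptotic number of prefix codes}, Mitt. Math. Sem. Giessen \textbf{165} (1984), 35--48.
\bibitem{Lamperti} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}, J. Math. Anal. Appl. \textbf{1} (1960), 314--330.
\bibitem{Levin} B. Ja. Levin, \emph{Distribution of zeros of entire functions}, revised ed., Amer. Math. Soc., 1980.
\bibitem{Tangora} M. C. Tangora, \emph{Level number sequences of trees and the lambda algebra}, European J. Combin. \textbf{12} (1991), 433--443.
\end{thebibliography}
\end{document}
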